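# A Chiral Quiver Gauge Theory Conformal at Finite $N$ without Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article I first review the question whether an orbifold quiver can be conformal at finite $N$ without supersymmetry. I then answer it, in perturbation theory, for the first surviving candidate on Frampton's list, the chiral $SU(N)^3$ quiver with three families. Its $\beta$-functions have two real nonsupersymmetric zeros, to all orders in $1/N^2$. One lies at $g^2N/16\pi^2\simeq 1/(18N^2)$, where a nonplanar one-loop effect balances a planar two-loop effect of the axial anomaly. The spectrum is that of a supersymmetric orbifold, and supersymmetry is broken by the quartic couplings. Some comments are added on the scalar potential, which has a very shallow negative direction.

## 1. Short History of the Finite $N$ Question

In 1998 it was found that the single-trace couplings of an orbifold of ${\cal N}=4$ Yang-Mills theory do not run at $N=\infty$, even when no supersymmetry remains [2]. Frampton and Vafa [3] proposed that such a theory could have a fixed point at finite $N$. In [1] Frampton counted the $Z_p$ candidates, sifted them with a two-loop criterion, and asked whether any survives to all orders.

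The results that followed were negative. For generic $Z_p$ quivers without adjoint fermions, Csáki, Skiba and Terning [4] found a positive two-loop gauge $\beta$-function at the one-loop Yukawa fixed point. They noted that higher orders might still produce a zero at a coupling suppressed by powers of $1/N$. Dymarsky, Klebanov and Roiban [5] then showed that every nonsupersymmetric orbifold has a double-trace coupling with no real one-loop fixed point. Pomoni and Rastelli [6] found the form of this running to all planar orders. At strong coupling there is a nonperturbative instability [7].

Nonsupersymmetric fixed points of Banks-Zaks type [8] are known, some with a supersymmetric spectrum [9]. They need a small nonzero one-loop gauge coefficient, and in an orbifold quiver that coefficient is exactly zero. I know of no earlier nonsupersymmetric fixed point at finite $N$ with the field content of an orbifold.

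Three earlier ideas are used below:

- The square of a current multiplet is a nearly marginal singlet at large $N$; see [10] for such operators.
- In ${\cal N}=4$ theory this operator has a negative anomalous dimension of order $1/N^2$ [11].
- The $\beta$-functions obey a gradient formula [12,13].

Write $\eta=1/N^2$ and $\lambda=g^2N/16\pi^2$. We shall prove the following.

*Result.* Let $r$ be either of the two real roots of
$$P(r)=64r^4-5r^2+32r-4. \tag{1}$$
The gauge, Yukawa and quartic $\beta$-functions of the three-family $SU(N)^3$ quiver have a simultaneous real zero, given to all orders by a power series in $\eta$, with
$$\lambda=\frac{4+(8r-1)^2}{72}\,\eta+O(\eta^2). \tag{2}$$
Neither fixed point has any supersymmetry.

As for Banks-Zaks fixed points, this is a statement about perturbation theory with a small parameter, here $1/N^2$.

## 2. Breaking Supersymmetry by Couplings.

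In [1] a $Z_p$ orbifold is labelled by scalar charges $(a_1,a_2,a_3)$, which determine fermion charges $A_q$. The candidates passing the sieve satisfy $a_1+a_2=a_3$.

This condition sets $A_2=\frac12(a_1+a_2-a_3)$ to zero. The survivors therefore contain adjoint fermions, and with the orbifold values of the couplings they are supersymmetric. To make one of them an ${\cal N}=0$ theory we must change the couplings.

The first survivor is $p=3$, $a=(1,1,2)$, with $A=(1,0,1,1)$. Its gauge group is $SU(N)^3$, with nodes $i\in Z_3$. The fields are:

- an adjoint Weyl fermion $\chi_i$ at each node;
- three complex scalars $\phi_i^I$ and three Weyl fermions $\psi_i^I$, $I=1,2,3$, in $(N_i,\bar N_{i+1})$.

The neutral fermions of [1] are left free. The theory is chiral, and for $N=3$ its bifundamentals are three trinification families.

We impose the $SU(3)$ family symmetry, the $Z_3$ rotation of the quiver, its reflection combined with charge conjugation, and CP. The renormalization group preserves these symmetries, so a fixed point among the invariant couplings is a fixed point of the full theory. We use a mass-independent scheme, set dimensionful couplings to zero, and take $N\geq5$ so that no $\epsilon$-tensor invariants occur.

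## 3. Couplings and Standard Results.

There is one gauge coupling and there are two Yukawa couplings. They are $y$ for $\bar\phi\chi\psi$ and $h$ for $\epsilon_{IJK}{\rm Tr}\,\phi^I\psi^J\psi^K$. We normalize them so that supersymmetry means $y=g$, with superpotential $h\,\epsilon_{IJK}{\rm Tr}\,\Phi_1^I\Phi_2^J\Phi_3^K$. Put $(Y_1,Y_2)=(y^2,h^2)N/16\pi^2$.

Define $\mu_i^+=\phi_i^I\bar\phi_{iI}$ and $\mu_i^-=\bar\phi_{i-1,I}\phi_{i-1}^I$. The invariant single-trace quartics are
$$S_1=\sum_i{\rm Tr}\,[(\mu_i^+)^2+(\mu_i^-)^2],\qquad S_2=\sum_i{\rm Tr}\,\mu_i^+\mu_i^-,$$
$$S_3=\sum_i{\rm Tr}\,\phi_{i-1}^I\phi_i^J\bar\phi_{iI}\bar\phi_{i-1,J}. \tag{3}$$

The gauge-invariant bilinears are $O_q=\bar\phi q\phi$, where $q$ consists of a hermitian family matrix $q_i$ on each link. They fall into four classes $R$:

- the $Z_3$-invariant singlet, $R=1$;
- the twisted singlets, $R=T$;
- the $Z_3$-invariant octet, $R=8$;
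- the twisted octets, $R=8'$.

The dimensions are $d_R=1,2,8,16$. In each class choose a basis with $\sum_i{\rm tr}\,q_iq_i'=\delta_{qq'}$, and define $U_R=\sum_qO_q^2$. These are all the invariant double traces, so there are ten couplings in total.

We need three standard results.

*(A) The superconformal line* [2,14]. With supersymmetric couplings, $\beta_g$ and $\beta_h$ are both proportional to the common anomalous dimension of the chiral fields. There is thus a line of fixed points at every $N$. On it the Yukawa couplings $Y_a^S$ and the potential $V_S$ are power series in $\lambda$ and $\eta$. At lowest order $h^2=g^2(1-\eta)$ and
$$V_S=\frac{g^2}{4}\Big(S_1-2S_2-\frac9NU_T\Big)+h^2(S_2-S_3). \tag{4}$$

We measure all couplings from this line, by $Y_a=Y_a^S+e_a$ and $V=V_S+16\pi^2\,\delta V$, where
$$\delta V=\frac1N\,u\cdot S+\frac{1}{4N^2}\left(f_TU_T+f_8U_8+m_1U_1+m_2U_{8'}\right). \tag{5}$$
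The coordinates are $\lambda$ and the nine deviations $e,u,f,m$. By *degree* we mean polynomial degree in these ten variables.

*(B) Large $N$ counting* [5,6]. At each loop order the $\beta$-functions are polynomials in $\eta$. At $\eta=0$ the gauge, Yukawa and single-trace $\beta$-functions contain no double-trace coupling, and the $\beta$-function of the coefficient of $U_R$ contains no other double-trace coupling. At a fixed point the derivative of this planar $\beta$-function with respect to its own coupling is $2(\Delta_R-2)$, where $\Delta_R$ is the dimension of $O_q$.

*(C) The gradient formula* [12,13]. To all orders there are a function $\tilde A$ and a matrix $T$ with
$$\partial_I\tilde A=T_{IJ}\,\beta^J. \tag{6}$$
In general $\beta$ must here be corrected by a flavor rotation, but $SU(3)$ and CP force that rotation to vanish. We use the following properties:

- $T_{\lambda\lambda}$ begins with a positive multiple of $N^2/\lambda^2$, and the other entries are less singular.
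- Quartic couplings first enter $\tilde A$ at degree three. At that degree the gradient with respect to $V$ is a fixed multiple of the one-loop $\beta_V$, in the scalar product $\langle V,V'\rangle$ given by the sum of complete Wick contractions between $V$ and $V'$.
- $\tilde A$ and $T$ are sums of vacuum graphs, so they are $N^2$ times series in $\eta$. A term containing $f_T$ or $f_8$, or an entry of $T$ with such an index, has at least one factor $\eta$.

## 4. One-Loop $\beta$-Functions.

*Yukawa couplings.* In the general formula [15], the fermion legs, scalar leg, vertex and gauge terms give at $\eta=0$
$$\beta_y/y=(4Y_1+2Y_2)+(2Y_1+2Y_2)-4Y_2-6\lambda,$$
$$\beta_h/h=(2Y_1+4Y_2)+(2Y_1+2Y_2)-4Y_1-6\lambda .$$
Hence
$$\beta_{Y_a}=12\,Y_a(Y_a-\lambda). \tag{7}$$

*Quartic couplings.* Let $a,b$ label real scalars and let subscripts denote derivatives. At $e=0$ the one-loop equation is
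$$\beta_{\delta V}={\cal D}\,\delta V+\tfrac12\,\delta V_{ab}\delta V_{ab},\qquad {\cal D}F=\frac{(V_S)_{ab}F_{ab}}{16\pi^2}+\gamma_\phi\,\phi_aF_a. \tag{8}$$
Here $\gamma_\phi$ is the Landau-gauge anomalous dimension, and ${\cal D}$ is the one-loop dilatation operator on the superconformal line. The right side of (8) is the gradient of
$${\cal A}=\tfrac12\langle\delta V,{\cal D}\,\delta V\rangle+\tfrac16\langle\delta V,\delta V_{ab}\delta V_{ab}\rangle. \tag{9}$$

On a single trace the planar part of ${\cal D}$ is $2\lambda H$. Here $H=\sum(1-{\sf P}+\frac12{\sf K})$ is the $SO(6)$ spin chain [16], with ${\sf P}$ the permutation and ${\sf K}$ the trace on neighbouring letters. Acting on (3),
$$HS_1=8S_1+4S_2-4S_3,$$
$$HS_2=\tfrac12S_1+7S_2-2S_3,$$
$$HS_3=-\tfrac12S_1-S_2+4S_3. \tag{10}$$
The eigenvalues are $6$ and $(13\pm\sqrt{41})/2$, so $H$ is invertible. In particular,
$$H^{-1}S_1=\frac{13S_1-6S_2+10S_3}{96},\qquad H^{-1}(S_1-S_2-S_3)=\frac{S_1-2S_2-2S_3}{8}. \tag{11}$$

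The two-site chain, with a cube root of unity as twist for $8'$, gives
$$\Delta_1-2=12\lambda,\qquad \Delta_{8'}-2=6\lambda. \tag{12}$$

For $q$ in the class $T$ or $8$, $q$ generates a symmetry of the classical supersymmetric action. Then $O_q$ is the lowest component of a current multiplet, and ${\cal D}O_q=0$ at every $N$. The product rule gives
$${\cal D}O_q^2=\frac{2}{16\pi^2}\frac{d^2}{d\epsilon^2}V_S(\phi+\epsilon q\phi)\Big|_{\epsilon=0}. \tag{13}$$

To sum over $q$ we use
$$T:\ \ \sum_qq_i\otimes q_j=\tfrac13(\delta_{ij}-\tfrac13),\qquad 8:\ \ \sum_qq_i\otimes q_j=\tfrac13({\sf P}-\tfrac13). \tag{14}$$
Thus $C=\sum_qq^2$ equals $2/9$ and $8/9$ respectively.

The $F$-terms drop out. Invariance of the superpotential makes the order $\epsilon$ variation of $F$ equal to $-qF$. It makes the order $\epsilon^2$ variation, summed over $q$, equal to $-\frac12CF$. The contributions $2C|F|^2$ and $-2C|F|^2$ to the second derivative therefore cancel.

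For the $D$-terms put $D_i=\mu_i^+-\mu_i^-$, and let $X_i$ be the same matrix with $q$ inserted. Writing $[X]={\rm Tr}X^2-({\rm Tr}X)^2/N$, we obtain
$${\cal D}U_R=\frac{\lambda}{N}\sum_i\Big(4\sum_q[X_i]+2C\,[D_i]\Big).$$
With (14) this becomes, exactly in $N$,
$${\cal D}U_T=\sigma_T-8\lambda\eta\,(U_T+U_1),\qquad \sigma_T=\frac{4\lambda}{3N}S_1,$$
$${\cal D}U_8=\sigma_8-4\lambda\eta\,(4U_T+U_{8'}),\qquad \sigma_8=\frac{8\lambda}{3N}(S_1-S_2-S_3). \tag{15}$$

Next we need the scalar products at leading order in $N$. Counting planar contractions gives
$$\langle S_a,S_b\rangle=3N^4\begin{pmatrix}48&0&0\\0&9&3\\0&3&9\end{pmatrix},\qquad \langle U_R,U_{R'}\rangle=2d_RN^4\delta_{RR'}. \tag{16}$$
For example, each of the two words in $S_1$ has two planar alignments with itself, of family factor $9$, and two with the other word, of family factor $3$.

The mixed products $\langle U_R,S_a\rangle$ come from planar self-contractions of $S_a$. For $a=1,2,3$ they equal $2N^3\sum_{i,q}$ of
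$$2({\rm tr}\,q_i)^2+2\,{\rm tr}\,q_i^2,\qquad {\rm tr}\,q_{i-1}\,{\rm tr}\,q_i,\qquad {\rm tr}\,q_{i-1}q_i$$
respectively. Therefore
$$\langle U_T,S_a\rangle=N^3(32,-6,-2),\qquad \langle U_8,S_a\rangle=N^3(32,0,16). \tag{17}$$

We shall see that the terms of (9) which matter are
$${\cal A}\simeq\lambda\eta\,\langle u\cdot S,H\,u\cdot S\rangle+\frac{1}{4N^3}\sum_Rf_R\langle u\cdot S,\sigma_R\rangle+\frac{1}{32N^4}\sum_{R,R'}f_Rf_{R'}\langle U_R,{\cal D}U_{R'}\rangle+\frac{f_T^3+4f_8^3}{12}, \tag{18}$$
with $R,R'\in\{T,8\}$. The cubic term follows from the planar part of (8), which gives $f_R^2$ in $\beta_{f_R}$.

By (11), this expression is stationary in $u$ at
$$u\cdot S=-\eta\left[\frac{f_T}{576}(13S_1-6S_2+10S_3)+\frac{f_8}{24}(S_1-2S_2-2S_3)\right]. \tag{19}$$
Eliminating $u$ adds $-\langle\sigma_R,(2\lambda H)^{-1}\sigma_{R'}\rangle$ to $\langle U_R,{\cal D}U_{R'}\rangle$. Both terms follow from (11) and (15)–(17), and are listed in Table 1.

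**Table 1.** Matrix elements in units of $\lambda N^2$.

| | $TT$ | $T8$ | $88$ |
|---|---|---|---|
| $\langle U_R,{\cal D}U_{R'}\rangle$ | $32/3$ | $128/3$ | $128/3$ |
| $-\langle\sigma_R,(2\lambda H)^{-1}\sigma_{R'}\rangle$ | $-52/3$ | $-32$ | $-128$ |
| sum | $-20/3$ | $32/3$ | $-256/3$ |

*Two checks.* The first $T8$ entry can be computed from either line of (15). The results, $\frac43\cdot32$ and $\frac83\cdot40-64$, agree.

The $88$ entry gives $U_8$ the diagonal anomalous dimension $-\frac{16}{3}\lambda\eta$. For the ${\cal N}=4$ parent, which has one node instead of three, the same calculation gives $-16\lambda\eta$. There the $SO(6)$-singlet double trace is known to have anomalous dimension $-40\lambda\eta$ [11]. The operator $U_8$ has a fraction $8/20$ of its squared norm in that singlet, and the rest lies in the protected ${\bf 84}$ and ${\bf 105}$. This also gives $-16\lambda\eta$.

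## 5. A Two-Loop Anomalous Dimension.

On the superconformal line the $SU(3)$ current is conserved, so $\Delta_8=2$ exactly. The two currents of class $T$ are anomalous, and their multiplets acquire a dimension at two loops.

To find it, let the three gauge couplings differ while keeping supersymmetry. The planar one-loop anomalous dimension on link $i$ is $\gamma_i=2Y_2-\lambda_i-\lambda_{i+1}$. The two-loop ${\cal N}=1$ formula [17] gives
$$\frac{d\lambda_i}{d\ln\mu}=-6\lambda_i^2(\gamma_{i-1}+\gamma_i). \tag{20}$$

Take $\delta\lambda_j\propto\omega^j$ with $\omega=e^{2\pi i/3}$. This leaves $\sum_i\gamma_i$, and hence $\beta_h$, unchanged. It is an eigenvector of the linearized flow with eigenvalue $6\lambda^2(2+\omega+\bar\omega)=6\lambda^2$.

A supersymmetric deformation which becomes irrelevant in this way is the $D$-term of a broken current multiplet, and the two have the same anomalous dimension [18]. The only twisted singlet multiplet available is $T$. At $\eta=0$ we therefore have
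$$\Delta_T=2+6\lambda^2+O(\lambda^3). \tag{21}$$
By (B), $\beta_{f_T}$ contains the term $12\lambda^2f_T$, and $\beta_{f_8}$ has no planar term linear in $f_8$.

## 6. The Gauge $\beta$-Function.

The term $12\lambda^2f_T$ competes with the one-loop terms of order $\lambda\eta f$ when $\lambda\sim\eta$. We therefore put
$$\lambda=\eta t,\qquad f=\eta^2x,\qquad u=\eta^3\hat u,\qquad m=\eta^3\hat m,\qquad e=\eta^4\hat e. \tag{22}$$
The *weight* of a term is its resulting power of $\eta$. Only finitely many loop orders contribute at each weight.

We need not compute $\beta_\lambda$ directly. Suppose the other nine $\beta$-functions vanish. Then (6) says that $\partial\tilde A/\partial\lambda$, taken at fixed deviations, equals $\beta_\lambda$ times $T_{\lambda\lambda}(1+O(\eta))$. So we may replace the equation $\beta_\lambda=0$ by
$$\lambda\,\partial_\lambda\tilde A=0. \tag{23}$$

By (6), $\tilde A$ has a constant value $\tilde A_S$ on the superconformal line, and its gradient vanishes there. Every term of $\tilde A-\tilde A_S$ thus contains at least two deviations. Using (C), we list all such terms.

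- At degree two there is only $N^2e^2$, of weight 7.
- At degree three, the terms containing $e$ have weight at least 7. The lowest are $N^2\lambda eu$ and $\lambda ef$.
- The other terms of degree three form ${\cal A}$, once we normalize $\tilde A$ suitably. Those displayed in (18) have weight 6. The rest have weight at least 7. The lowest are $uf^2$, $\lambda m^2$, $\lambda um$, $\eta\lambda mf$, and the $1/N^2$ corrections to (18). The term $\lambda mf$ is absent by (15) and (16).
- At degree four or more, only $\lambda^2f^2$ at order $N^0$ has weight 6. All others have higher weight.

The last coefficient is fixed by differentiating (6) on the superconformal line:
$$\partial_f\partial_{f'}\tilde A=T_{fJ}\,\partial_{f'}\beta^J .$$
At order $N^0$ only $J=f'$ contributes, by (B) and (C). At lowest degree $T_{f_Rf_{R'}}$ is the scalar product of the operators in (5), namely $d_R\delta_{RR'}/8$. Section 5 then gives the term $\frac32\lambda^2f_T^2$.

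We add this to (18), eliminate $u$ with Table 1, and multiply by four. The weight 6 part of $\tilde A$ becomes
$$W=\frac{f_T^3+4f_8^3}{3}+6\lambda^2f_T^2-\frac{\lambda\eta}{6}\left(5f_T^2-16f_Tf_8+64f_8^2\right). \tag{24}$$

The remaining nine $\beta$-functions also vanish on the line, and (B) fixes their leading terms in the same way.

- The functions $\beta_u$ and $\beta_f$ begin at weight 4. At this weight they consist of one-loop terms in $u$ and $f$, together with $12\lambda^2f_T$. Terms containing $e$ or $m$ have weight at least 5. Setting them to zero is therefore equivalent to (19) and $\partial W/\partial f_T=\partial W/\partial f_8=0$.
- The functions $\beta_m$ begin at weight 4. By (12) their leading parts are $24\lambda m_1$ and $12\lambda m_2$, plus sources of the form $\lambda u$ and $\eta\lambda f$.
- The functions $\beta_{Y_a}$ begin at weight 5. By (7) their leading parts are $12\lambda e_a$, plus sources independent of $e$.

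## 7. Fixed Points to All Orders.

At leading weight the problem has reduced to finding critical points of $W$ in $(\lambda,f_T,f_8)$. Take $\lambda,f_T\neq0$ and put $r=f_8/f_T$. The three equations are
$$12\lambda=\frac{\eta}{6}(5-16r+64r^2),$$
$$f_T+12\lambda^2=\frac{\lambda\eta}{3}(5-8r),$$
$$r^2f_T=\frac{\lambda\eta}{3}(16r-2). \tag{25}$$
The first two give
$$\lambda=\frac{4+(8r-1)^2}{72}\,\eta,\qquad f_T=\frac{5-64r^2}{6}\,\lambda\eta, \tag{26}$$
and the third then becomes $P(r)=0$.

The derivative $P'=256r^3-10r+32$ is positive at both of its turning points, so it has one real zero. Since $P(0)<0$, $P$ has exactly two real roots, and both are simple. At each of them $\lambda>0$, and $f_T$ and $f_8$ are nonzero. The values are in Table 2.

**Table 2.** The two fixed points at leading order.

| $r$ | $N^2\lambda$ | $N^4f_T$ | $N^4f_8$ |
|---|---|---|---|
| $0.1270$ | $0.05556$ | $0.03674$ | $0.00467$ |
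| $-0.8617$ | $0.921$ | $-6.53$ | $5.62$ |

*Higher orders.* Divide each of the ten equations, (23) and the nine $\beta$-functions, by its leading power of $\eta$. Each becomes a power series in $\eta$ whose coefficients are real polynomials in $(t,x,\hat u,\hat m,\hat e)$.

At $\eta=0$ the Jacobian of this system is invertible, as we see by solving in the following order:

- The equations for $\hat u$ are nondegenerate because $H$ is invertible.
- After $\hat u$ is eliminated, (25) determines $t$, then $x_T$, then $r$ as a simple root of $P$.
- The equations for $\hat m$ have the nonzero diagonal coefficients $24t$ and $12t$.
- The equations for $\hat e$ have the nonzero diagonal coefficient $12t$.

The implicit function theorem for power series now extends each row of Table 2 uniquely to a real solution to all orders in $\eta$. On it every $\beta$-function vanishes, and $\lambda,Y_1,Y_2$ are positive.

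The same conclusion can be stated without formal series. Truncate the $\beta$-functions at any sufficiently high loop order, and truncate $T$ and the line (A) likewise. The rescaled system is then polynomial, with the same limit at $\eta=0$. By the ordinary implicit function theorem it has these two real zeros for every sufficiently large integer $N$.

*Absence of supersymmetry.* Suppose one of these fixed points were superconformal.

If $SU(3)$ commuted with the supercharges, its current would lie in a multiplet containing a scalar octet of dimension exactly 2. If it did not, we would have ${\cal N}\geq3$, and the stress-tensor multiplet would contain such an octet. In either case one is required.

The only scalar octets of classical dimension 2 are the classes $8$ and $8'$, and $Z_3$ prevents them from mixing. The first has dimension 2 on the superconformal line. Acting on it with the $f_8$ term of (5) gives $\delta V_{ab}(O_q)_{ab}=f_8O_q$ at leading order, and all other corrections have weight at least 3. Together with (12) this gives
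$$\Delta_8=2+f_8+O(\eta^3),\qquad \Delta_{8'}=2+6\lambda+O(\eta^2). \tag{27}$$
Neither equals 2. The fixed points are therefore not supersymmetric, in any choice of variables or scheme. This completes the proof of the Result.

## 8. Directions.

The first fixed point has a simple interpretation. There $f_8\simeq f_T/8$, and (24) gives $U_T$ the effective anomalous dimension
$$12\lambda^2-\tfrac43\lambda\eta .$$
For $0<\lambda<\eta/9$ this is negative, so the superconformal line has a relevant operator which breaks supersymmetry. The flow that it starts lowers $\tilde A$ by an amount which vanishes at both ends of this interval. The gauge coupling stops running where the decrease is greatest, near $\lambda=\eta/18$.

Two questions are left open:

- *The other survivors of [1].* In general they admit a single-trace quartic from the ${\bf 105}$ of $SO(6)$, which is marginal at $N=\infty$ and changes the scaling (22). For $p=3$ it is excluded by $SU(3)$.
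- *Small $N$.* We have no explicit bound on how large $N$ must be. Extrapolating Table 2 to $N=3$ gives $g^2/4\pi\simeq0.026$, but $N=3$ is not covered by the proof.

## 9. Comments

There is no conflict with [4] or [5]. Those results concern spectra in which every $A_q$ is nonzero, and nothing here rescues such spectra. Our fixed points also occur only at special values of the coupling, which approach the free theory as $N\to\infty$. The scalar mass term $\bar\phi\phi$ remains a relevant singlet and must be tuned, so no claim is made about the hierarchy problem.

The main limitation is vacuum stability. Take $\phi_i^I=zE_{II}$, where $E_{II}$ is a diagonal matrix unit. This is a flat direction of the supersymmetric theory, on which $U_T=U_8=0$ and $S_1=2S_2=2S_3=18|z|^4$. At the first fixed point, (19) gives
$$V\simeq-\frac{3\pi^2}{2N^3}(5f_T-8f_8)|z|^4\simeq-\frac{2.2}{N^7}\,|z|^4. \tag{28}$$
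The potential is thus unbounded below, although only slightly. At the second fixed point it is unbounded already because $f_T<0$.

This does not affect the vanishing of the $\beta$-functions at any order. A semiclassical estimate, which is not part of the proof, gives a tunnelling action of order $N^7$ along (28). The first theory should therefore be regarded as conformal to all orders and extremely long-lived, much like the strongly coupled orbifolds of [7]. Whether some orbifold quiver has a nonsupersymmetric fixed point with an absolutely stable vacuum remains open.
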